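\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Calc}{\mathsf{Calc}}
\newcommand{\BB}{\mathsf{Bar}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\Theta}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cone}{\operatorname{cone}}

\title{\textbf{The Tamarkin--Tsygan calculus of a quasi-free model\\
from two terms of a comparison map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tamaroff's theorem that the fields and forms on a
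quasi-free model of an associative algebra are a $\Calc_\infty$-model of its
Tamarkin--Tsygan calculus, with explicit cup product, bracket and Connes
operator. These formulas, and one for the cap product, are read off from the
first two terms of a single map into the bar resolution. The proof does not use
the Koszul property of $\Calc$, the theory of brace algebras, or the
perturbation lemma.
\end{abstract}

\section{Introduction}

The Hochschild cohomology of an associative algebra $A$ has a cup product and a
Lie bracket~\cite{Gers}. It acts on Hochschild homology by contractions and Lie
derivatives, and the two actions are related by Connes' operator~\cite{GDT}.
These five operations make
\[ \Calc_A=(\HH^*(A),\HH_*(A)) \]
an algebra over a $2$-colored operad $\Calc$, called the \emph{Tamarkin--Tsygan
calculus} of $A$. By work of Kontsevich--Soibelman~\cite{KS} and
Dolgushev--Tamarkin--Tsygan~\cite{DTT}, it is induced by a homotopy coherent
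structure $\Calc_{\infty,A}$ on the Hochschild complexes $(C^*(A),C_*(A))$.

Stasheff~\cite{Sta} described the bracket as a commutator of coderivations.
Following this lead, Tamaroff~\cite{Tam} showed that the whole calculus can be
recovered from any quasi-free model $B=(TV,\partial)$ of $A$, through the
complexes of noncommutative \emph{fields} and \emph{forms}
\[ \X^*(B)=\cone(\Ad\colon B\longrightarrow\Der(B)),\qquad
   \T_*(B)=\cone([-,-]\colon B\otimes V\longrightarrow B). \]
The purpose of this paper is to give an elementary proof of that result.

A homogeneous field is written $X=\lambda+f$, with $\lambda\in B$,
$f\in\Der(B)$ and $|X|=|\lambda|=|f|-1$. Forms are spanned by the elements
$b+b'dv$, where $d$ is the universal derivation, of degree one, and an
expression $a\,dv\,c$ is read modulo graded commutators. For $v\in V$ we write
$\sum_{(v)}a\otimes w\otimes c$ for the image of $\partial v$ under the map
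\[ B\longrightarrow B\otimes V\otimes B,\qquad
 v_1\cdots v_n\longmapsto\sum_{i=1}^n
 v_1\cdots v_{i-1}\otimes v_i\otimes v_{i+1}\cdots v_n . \]
For $f\in\Der(B)$ and a derivation $g$ from $B$ to a bimodule, put
\begin{equation}\label{eq:brace}
 \{f,g;\partial\}(v)=\sum_{(v)}(-1)^{|g|(|a|+1)}f(a)\,g(w)\,c .
\end{equation}
Thus $f$ is applied to one letter of $\partial v$ and $g$ to a later one, in all
possible ways. This is the dual brace of~\cite{Tam}, with its Koszul and
suspension signs written out.

\begin{theorem}\label{thm:formulas}
Let $B=(TV,\partial)\longrightarrow A$ be a model. The following operations on
$(\X^*(B),\T_*(B))$ are compatible with the differentials, and the structure
they induce on homology is isomorphic to $\Calc_A$. Here $X=\lambda+f$ and
$Y=\mu+g$.
\begin{enumerate}
\item The cup product is the brace $\{X,Y;\partial\}=\lambda\mu+k$, where $k$ is
the derivation with
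\[ k(v)=\lambda\, g(v)+(-1)^{|\mu|(|v|+1)}f(v)\,\mu+\{f,g;\partial\}(v)
   \qquad (v\in V). \]
\item The bracket is the commutator of derivations, extended to the semidirect
product:
\[ [X,Y]=\bigl(f(\mu)-(-1)^{|f||g|}g(\lambda)\bigr)+[f,g]. \]
\item Connes' operator is given, for $b=v_1\cdots v_n$, by
\[ \delta(b+b'dv)=db=\sum_{i=1}^n(-1)^{\epsilon_i}\,
   v_{i+1}\cdots v_nv_1\cdots v_{i-1}\,dv_i, \]
where $\epsilon_i=|v_1\cdots v_{i-1}|+|v_{i+1}\cdots v_n|\,(|v_1\cdots v_i|+1)$.
\item The contraction is given by $i_X(b)=(-1)^{|X||b|}\,b\lambda$ and
\[ i_X(b\,dv)=(-1)^{|X||b|}\,b\,
   \bigl(\lambda\,dv+f(v)+\{f,d;\partial\}(v)\bigr), \]
and the Lie derivative is $L_X=\delta i_X-(-1)^{|X|}i_X\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:coherent}
Let $B\longrightarrow A$ be a model, and give $(C^*(A),C_*(A))$ any
$\Calc_\infty$-structure that induces $\Calc_A$, for instance
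$\Calc_{\infty,A}$. There are a $\Calc_\infty$-structure on
$(\X^*(B),\T_*(B))$ and an $\infty$-quasi-isomorphism
\[ (\X^*(B),\T_*(B))\rightsquigarrow(C^*(A),C_*(A)) \]
such that the five generators of $\Calc$ act on fields and forms by the
symmetrization of \textup{(1)} and by \textup{(2)--(4)}.
\end{theorem}

These statements contain the main result of~\cite{Tam}, namely its Theorems~1.1
and~1.4; item~(4) is an addition. The argument in~\cite{Tam} first shows that
$\Calc$ is inhomogeneous Koszul, by two distributive laws and the homology of
configuration spaces. It then transfers a homotopy calculus from the Hochschild
complexes of $B$ along a retract supplied by the perturbation lemma. That
retract is not made explicit. The product and bracket are identified instead
through a brace algebra structure on $\X^*(B)$ and Tamarkin's quasi-isomorphism
$\mathsf{Gers}_\infty\to\mathsf{Br}$.

None of these steps is needed here. A field is a Hochschild cochain of $B$
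supported on bars of length at most one, and forms are a quotient of the chains
of length at most one. For this reason no operation sees more of the comparison
map into the bar resolution than its first two terms,
\[ dv\longmapsto[v]-\sum_{(v)}(-1)^{|a|}[a|w]\,c+\cdots, \]
and Theorem~\ref{thm:formulas} follows by substitution.
Theorem~\ref{thm:coherent} is then a formal consequence, because operations that
are correct on homology always extend to the correct homotopy coherent
structure. In particular, $A$ and $B$ have to be compared only on homology. The
results of~\cite{KS,DTT} serve only to define the object $\Calc_{\infty,A}$ named
in the statement. The Koszul property \cite[Theorem~1.2]{Tam} is neither used nor
reproved.

Our tools are classical, and parts of Theorem~\ref{thm:formulas} are older
than~\cite{Tam}. The small complex of forms of a quasi-free algebra and its
cyclic operator go back to Vigu\'e-Poirrier~\cite{VP}. The closest argument to
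ours is that of F\'elix, Menichi and Thomas~\cite{FMT}. They use the projection
$p$ of Section~\ref{sec:fields} to obtain the bracket (their Theorem~2), and
they treat the cup product when $B$ is the cobar construction of a dg coalgebra
(their Proposition~C). Lemma~\ref{lem:invariance} is their argument from \S3.4,
with chains added. Related results in the setting of Koszul duality appear
in~\cite{BG,Hers,Kel}. Building comparison maps from a contracting homotopy is a
standard method~\cite{Mac}, and a recent computation of a calculus by comparison
maps is~\cite{CRY}. Lemma~\ref{lem:lift} is Kadeishvili's induction~\cite{Kad},
which Petersen~\cite{Pet} carried out for cooperads; we begin it one step later,
so as to prescribe the generating operations. We prove all three lemmas that we
need.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:operads} contains
the lemma on homotopy coherent structures. The two theorems are proved in
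Section~\ref{sec:main}. Section~\ref{sec:other} gives two variants and an
example.

We work over a field $\kk$ of characteristic zero. Gradings are homological, so
that $\HH^n$ lies in degree $-n$. Differentials are written $\partial$,
commutators are graded, and the Koszul sign rule applies. Algebras are
non-negatively graded dg algebras with a unit $1\neq0$, and
$\overline B=B/\kk$. The algebra $A$ may itself be dg. Algebras without unit are
covered by adjoining one; see Section~\ref{sec:variants}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hochschild complexes}

The normalized bar resolution of an algebra $B$ is the dg bimodule
$\BB(B)=B\otimes T(s\overline B)\otimes B$. We call $n$ the \emph{length} of
$b[b_1|\cdots|b_n]b'$. With $e_k=|b_1|+\cdots+|b_k|+k$, the differential is
determined by $\partial[\,]=0$ and
\begin{align*}
 \partial[b_1|\cdots|b_n]={}&b_1[b_2|\cdots|b_n]
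  +\sum_{k=1}^{n-1}(-1)^{e_k}[b_1|\cdots|b_kb_{k+1}|\cdots|b_n]\\
  &-(-1)^{e_{n-1}}[b_1|\cdots|b_{n-1}]b_n
  -\sum_{k=1}^{n}(-1)^{e_{k-1}}[b_1|\cdots|\partial b_k|\cdots|b_n].
\end{align*}
The augmentation $\varepsilon\colon\BB(B)\to B$ sends $b[\,]b'$ to $bb'$ and
vanishes in positive length. The usual contraction
\[ \sigma(b_0[b_1|\cdots|b_n]b)=[b_0|b_1|\cdots|b_n]b \]
satisfies $\partial\sigma y+\sigma\partial y=y-[\,]\,\varepsilon(y)$. Hence
\begin{equation}\label{eq:fill}
 \partial y=0\ \text{ and }\ \varepsilon y=0
 \quad\Longrightarrow\quad\partial\sigma y=y .
\end{equation}
For a bimodule $M$ put $M_\natural=M/[B,M]=B\otimes_{B^e}M$. The Hochschild
complexes of $B$ are
\[ C^*(B)=\hom_{B^e}(\BB(B),B)=\hom(T(s\overline B),B),\qquad
   C_*(B)=\BB(B)_\natural=B\otimes T(s\overline B). \]

\subsection{Models}

A \emph{model} of $A$ is a surjective quasi-isomorphism of dg algebras
$\pi\colon B\to A$, where $B=TV$ as a graded algebra. We impose no minimality or
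finiteness conditions.

Since $B$ is non-negatively graded, a dg bimodule that is free on a
non-negatively graded space has the following property: the boundary of a
generator lies in the dg sub-bimodule generated by the generators of lower
degree. We shall use this to define bimodule maps by induction on degree.

\section{Homotopy coherent calculi}\label{sec:operads}

\subsection{Definitions}

The operad $\Calc$ is generated by a product, a bracket, a contraction, a Lie
derivative and a unary operator $\delta$, subject to quadratic-linear relations.
The operad $\Calc_\infty$ of~\cite{Tam} is the cobar construction of the
$2$-colored dg cooperad $\CC$ attached to this presentation, as in
\cite[Appendix~A]{GTV} and \cite[\S7.8]{LV}. We use only two features of that
construction.
\begin{enumerate}
\item[(a)] The cooperad $\CC=\bigoplus_{n\geqslant0}\CC^{(n)}$ is graded by
weight, and $\CC^{(0)}$ is spanned by the identities of the two colors. Its
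differential $\partial_\CC$ lowers weight by one and vanishes on $\CC^{(1)}$.
\item[(b)] The component $\CC^{(1)}$ is the suspension of the space of
generators of $\Calc$.
\end{enumerate}

Let $N$ be a pair of complexes, one of each color, and let
$\CC(N)=\bigoplus_n\CC^{(n)}(N)$ be the cofree conilpotent coalgebra on it, so
that $\CC^{(0)}(N)=N$. On $\CC^{(n)}(N)$, the symbol $\partial$ denotes the
differential induced by that of $N$ alone. A family of maps
$\nu_n\colon\CC^{(n)}(N)\to N$ of degree $-1$, with $\nu_0=\partial$, extends
uniquely to a coderivation. Let $D$ be the sum of this coderivation and
$\partial_\CC$. The family is a \emph{$\Calc_\infty$-structure} when $D^2=0$;
see \cite[Proposition~2.15]{GJ}. By~(b), a map $\nu_1$ with
$[\partial,\nu_1]=0$ is the same thing as five operations on $N$ that are
compatible with the differentials and have the degrees and symmetries of the
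generators. These generate the part of $\Calc_\infty$ called its degree zero
part in~\cite{Tam}.

Let $M$ carry a structure $\nu^M$, with operator $D_M$. A family of maps
$\phi_n\colon\CC^{(n)}(N)\to M$ of degree zero extends uniquely to a coalgebra
map $\Phi\colon\CC(N)\to\CC(M)$. It is an \emph{$\infty$-quasi-isomorphism} when
$D_M\Phi=\Phi D$ and $\phi_0$ is a quasi-isomorphism.

\subsection{Prescribing the generating operations}

\begin{lemma}\label{lem:lift}
Let $M$ be a $\Calc_\infty$-algebra, let $N$ be a pair of complexes, and let
$\nu_1\colon\CC^{(1)}(N)\to N$ be a map of degree $-1$ with
$[\partial,\nu_1]=0$. Suppose that an isomorphism $H(N)\to H(M)$ carries the
operations induced by $\nu_1$ to those induced by $\nu_1^M$. Then $\nu_1$ extends
to a $\Calc_\infty$-structure on $N$ for which this isomorphism is induced by an
$\infty$-quasi-isomorphism $N\rightsquigarrow M$.
\end{lemma}

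\begin{proof}
Since $\kk$ is a field, the isomorphism is induced by a chain homotopy
equivalence $\phi_0\colon N\to M$. For any choice of the remaining components,
put
\[ R=D^2,\qquad E=D_M\Phi-\Phi D . \]
Then $R$ is a coderivation and $E$ is a coderivation along $\Phi$. So if they
vanish in weights less than $n$, their restrictions $R_n$ and $E_n$ to
$\CC^{(n)}(N)$ take values in $N$ and in $M$. They vanish in weight zero, and we
make them vanish in each further weight in turn.

In weight one we have $R_1=[\partial,\nu_1]=0$ and
\[ E_1=[\partial,\phi_1]+\bigl(\nu_1^M\,\CC^{(1)}(\phi_0)-\phi_0\nu_1\bigr). \]
In characteristic zero $H(\CC^{(1)}(N))=\CC^{(1)}(H(N))$, so by hypothesis the
chain map in parentheses is zero on homology. It is therefore null-homotopic,
and we can choose $\phi_1$ with $E_1=0$.

Let $n\geqslant2$, and suppose that the components of weight less than $n$ make
$R$ and $E$ vanish in those weights. Set the other components to zero for the
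moment. Since $\phi_0$ is a homotopy equivalence, the cone of
\[ \hom(\CC^{(n)}(N),N)\longrightarrow\hom(\CC^{(n)}(N),M) \]
is acyclic. We write its differential as
$(\alpha,\beta)\mapsto
([\partial,\alpha],[\partial,\beta]+(-1)^{|\alpha|}\phi_0\alpha)$.
In weight $n$, the identities $DR=RD$ and $D_ME+ED+\Phi R=0$ read
\[ [\partial,R_n]=0,\qquad[\partial,E_n]+\phi_0R_n=0, \]
so $(R_n,E_n)$ is a cycle of the cone. Inserting components $(\nu_n,\phi_n)$
changes nothing in lower weights, and adds to $(R_n,E_n)$ the boundary
$([\partial,\nu_n],[\partial,\phi_n]-\phi_0\nu_n)$. By acyclicity, some choice
makes the sum zero.
\end{proof}

\section{Main results}\label{sec:main}

Fix a model $\pi\colon B=(TV,\partial)\to A$. We first pass from the Hochschild
complexes of $A$ to those of $B$, and then from these to fields and forms.

\subsection{The calculus of a dg algebra}

For $t\in T(s\overline B)$, write $\sum t'\otimes t''$ and
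$\sum t'\otimes t''\otimes t'''$ for its deconcatenations, in which empty factors
are allowed. For a cochain $G$ put
$\widehat G(t)=\sum(-1)^{(|G|+1)|t'|}[t'|G(t'')|t''']$. The standard operations
on $(C^*(B),C_*(B))$ are
\begin{align*}
 (F\smile G)(t)&=\textstyle\sum(-1)^{|G||t'|}F(t')\,G(t''),\\
 [F,G]&=F\widehat G-(-1)^{(|F|+1)(|G|+1)}G\widehat F,\\
 i_F(b\,t)&=\textstyle\sum(-1)^{|F||b|}\,bF(t')\,t'',\\
 \delta(b_0[b_1|\cdots|b_n])&=\textstyle\sum_{k=0}^n
     \pm[b_k|\cdots|b_n|b_0|\cdots|b_{k-1}],
\end{align*}
and $L_F=\delta i_F-(-1)^{|F|}i_F\delta$. The sign $\pm$ is the Koszul sign of the
rotation of $sb_0,\dots,sb_n$. These operations are defined for every dg algebra
and are compatible with the differentials; see for example~\cite{Tsy}. For the
algebra $A$ they induce $\Calc_A$, by definition.

\begin{lemma}\label{lem:invariance}
There is an isomorphism $(\HH^*(B),\HH_*(B))\cong(\HH^*(A),\HH_*(A))$ that
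respects the five operations.
\end{lemma}

\begin{proof}
Let $\Pi\colon T(s\overline B)\to T(s\overline A)$ be induced by $\pi$, and
consider the chain maps
\[ C^*(B)\xrightarrow{\ F\mapsto\pi F\ }\hom_{B^e}(\BB(B),A)
   \xleftarrow{\ F'\mapsto F'\Pi\ }C^*(A),\qquad
   C_*(B)\xrightarrow{\ \pi\otimes\Pi\ }C_*(A). \]
By the K\"unneth formula, each is a quasi-isomorphism in every fixed length, for
the part of the differential that preserves length. The other part raises length
on cochains, which are a product over lengths, and lowers it on chains, which are
a sum. A cycle in any of the three cones can therefore be killed one length at a
time, and the three maps are quasi-isomorphisms.

Let $P=\{(F,F'):\pi F=F'\Pi\}$ be the pullback of the first two. The map
$F\mapsto\pi F$ is surjective with acyclic kernel, hence so is $P\to C^*(A)$. By
the two-out-of-three property, $P\to C^*(B)$ is a quasi-isomorphism too. For
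$(F,F')\in P$, the formulas above give $\Pi\widehat F=\widehat{F'}\Pi$ and
$(\pi\otimes\Pi)i_F=i_{F'}(\pi\otimes\Pi)$. Also, $\pi$ preserves products, $\Pi$
preserves deconcatenation, and $\pi\otimes\Pi$ commutes with $\delta$. So $P$ is
closed under the cup product and the bracket, and the quasi-isomorphisms
\[ (C^*(B),C_*(B))\longleftarrow(P,C_*(B))\longrightarrow(C^*(A),C_*(A)) \]
commute with all five operations.
\end{proof}

\subsection{Fields, forms and the comparison map}\label{sec:fields}

Let $S=B\otimes(\kk e\oplus sV)\otimes B$, where $|e|=0$. Let $d\colon B\to S$ be
the derivation of degree one with $dv=sv$, so that
$d(ab)=(da)b+(-1)^{|a|}a\,db$. Define $\partial$ on the generators of $S$ by
$\partial e=0$ and
\begin{equation}\label{eq:S}
 \partial(dv)=ve-ev-d(\partial v)=ve-ev-\sum_{(v)}(-1)^{|a|}a\,dw\,c ,
\end{equation}
and extend it by the Leibniz rule. The derivations $\partial d+d\partial$ and
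$b\mapsto be-eb$ agree on $V$, so
\[ \partial(db)=be-eb-d(\partial b)\qquad\text{for all }b\in B. \]
Taking $b=\partial v$ shows that $\partial^2=0$. Define a bimodule map
\[ p\colon\BB(B)\longrightarrow S,\qquad p[\,]=e,\quad p[b]=db,\quad
   p=0\text{ in length}\geqslant2 . \]
It commutes with $\partial$: in length one by the last identity, in length two
because $d$ is a derivation, and in the other lengths trivially.

The complexes of fields and forms are
\[ \X^*(B)=\hom_{B^e}(S,B),\qquad\T_*(B)=S_\natural=B\oplus B\,dV . \]
A field $X$ corresponds to the element $\lambda=X(e)$ and the derivation
$f=X\circ d$, and we write $b$ for the form $be$. By~\eqref{eq:S} the
differentials are
\begin{align*}
 \partial(\lambda+f)&=\partial\lambda+
   \bigl([\partial,f]+(-1)^{|\lambda|}\Ad_\lambda\bigr),\\
 \partial(b\,dv)&=(\partial b)\,dv-(-1)^{|b|}b\,d(\partial v)+(-1)^{|b|}[b,v].
\end{align*}
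So these are the two cones of the introduction, with the shift and the signs now
specified.

\begin{lemma}\label{lem:retract}
The map $p$ has a homotopy inverse $j\colon S\to\BB(B)$ in the category of dg
bimodules, such that $j(e)=[\,]$ and
\begin{equation}\label{eq:j}
 j(dv)=[v]-\sum_{(v)}(-1)^{|a|}[a|w]\,c+(\text{terms of length}\geqslant3).
\end{equation}
\end{lemma}

\begin{proof}
Put $j(e)=[\,]$, and define $j(dv)=\sigma j\partial(dv)$ by induction on $|v|$.
Suppose that $j$ commutes with $\partial$ on the generators of lower degree. Then
\[ y=j\partial(dv)=v[\,]-[\,]v-\sum_{(v)}(-1)^{|a|}a\,j(dw)\,c \]
is a cycle. Each $j(dw)$ lies in the image of $\sigma$, so its terms have
positive length, and $\varepsilon y=v-v=0$. Now \eqref{eq:fill} gives
$\partial j(dv)=j\partial(dv)$, and $j$ is a chain map. Since $[1]=0$, the
definition reads
\[ j(dv)=[v]-\sum_{(v)}(-1)^{|a|}\sigma\bigl(a\,j(dw)\,c\bigr). \]
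Thus $j(dv)=[v]+(\text{terms of length}\geqslant2)$ for every $v$, and $pj=1$.
Substituting this expression for $j(dw)$ on the right gives~\eqref{eq:j}.

Next define a bimodule map $h\colon\BB(B)\to\BB(B)$ of degree one by
\[ h(t)=\sigma z,\qquad z=t-jp(t)-h(\partial t), \]
using induction on the degree of the generator $t\in T(s\overline B)$. Suppose
that $\partial h+h\partial=1-jp$ on the generators of lower degree. Applying this
to $\partial t$ shows that $\partial z=0$. Also $\varepsilon z=0$, since
$\varepsilon jp=\varepsilon$ and $h$ takes values in positive length.
By~\eqref{eq:fill}, $\partial h(t)=z$. So $\partial h+h\partial=1-jp$ holds on $t$
too.
\end{proof}

\subsection{The formulas and the homotopy calculus}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
By Lemma~\ref{lem:retract}, the maps $p$ and $j$ induce mutually inverse homotopy
equivalences between $(\X^*(B),\T_*(B))$ and $(C^*(B),C_*(B))$. Consider the
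operations
\[ (Xp\smile Yp)\,j,\qquad[Xp,Yp]\,j,\qquad
   p_\natural\,\delta\,j_\natural,\qquad p_\natural\,i_{Xp}\,j_\natural . \]
They are compatible with the differentials. By Lemma~\ref{lem:invariance}, they
induce on homology the cup product, the bracket, Connes' operator and the
contraction of $\Calc_A$. The commutator of the last two then induces the Lie
derivative. It remains to evaluate them. We write $X$ also for the cochain $Xp$,
so that
\[ X[\,]=\lambda,\qquad X[b]=f(b),\qquad X=0\text{ in length}\geqslant2, \]
and likewise for $Y$.

(1) The cochain $X\smile Y$ vanishes in length $\geqslant3$, and its other values
are
\begin{gather*}
 [\,]\longmapsto\lambda\mu,\qquad
 [b]\longmapsto\lambda\,g(b)+(-1)^{|\mu|(|b|+1)}f(b)\,\mu,\\
 [a|b]\longmapsto(-1)^{(|g|+1)(|a|+1)}f(a)\,g(b).
\end{gather*}
So it sends $j(e)$ to $\lambda\mu$. It sends the sum in~\eqref{eq:j}, with its
minus sign, to~\eqref{eq:brace}, and hence sends $j(dv)$ to $k(v)$.

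(2) The map $\widehat Y$ does not lower length. We have
$\widehat Y[\,]=[\mu]$, and $\widehat Y[b]=[g(b)]$ up to terms of length two. So
$X\widehat Y$ vanishes in length $\geqslant2$, and sends $j(e)$ to $f(\mu)$ and
$j(dv)$ to $f(g(v))$. Antisymmetrizing gives the formula.

(3) The operator $\delta$ raises length by one, and the terms of
$j_\natural(b'dv)$ have positive length. Hence
$p_\natural\delta j_\natural(b+b'dv)=p_\natural[b]=db$. Now expand
$d(v_1\cdots v_n)$ by the Leibniz rule, and move the factor $v_{i+1}\cdots v_n$ of
the $i$th term to the front. These two steps give the two summands of
$\epsilon_i$.

(4) The operator $i_X$ on $C_*(B)$ is induced by the bimodule endomorphism
$t\mapsto\sum X(t')t''$ of $\BB(B)$, which has degree $|X|$ and lowers length by
at most one. After composing with $p$, the omitted terms of~\eqref{eq:j}
therefore contribute nothing. So $p_\natural i_Xj_\natural$ is induced by the
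bimodule endomorphism of $S$ with
\[ e\longmapsto\lambda e,\qquad
   dv\longmapsto\lambda\,dv+f(v)e-\sum_{(v)}(-1)^{|a|}f(a)\,dw\,c . \]
Since $|d|=1$, the last sum, with its minus sign, is $\{f,d;\partial\}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Let $N=(\X^*(B),\T_*(B))$ and $M=(C^*(A),C_*(A))$. Give $N$ the product
\[ \tfrac12\bigl(\{X,Y;\partial\}+(-1)^{|X||Y|}\{Y,X;\partial\}\bigr) \]
and the operations (2)--(4). This product is graded commutative. It induces the
same operation on homology as~(1), because the cup product of $\HH^*(A)$ is
graded commutative~\cite{Gers}. The bracket~(2) already has the required
symmetry, and the other three generators have none. So these operations define a
map $\nu_1\colon\CC^{(1)}(N)\to N$ with $[\partial,\nu_1]=0$, where we use the
same suspension signs as for $\Calc_A$. By Theorem~\ref{thm:formulas}, there is an
isomorphism $H(N)\to H(M)=\Calc_A$ that respects the operations. Now apply
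Lemma~\ref{lem:lift}.
\end{proof}

\section{Variants and a computation}\label{sec:other}

\subsection{Variants}\label{sec:variants}

\textit{Algebras without unit.} Adjoining units turns a quasi-free model of a
non-unital algebra into a model in our sense, to which both theorems apply. One
may prefer cochains and fields with values in the original, non-unital algebras.
In that case, take the augmentation ideals as coefficients in all complexes of
cochains and fields, and remove the direct summand $\kk\cdot1$ from the complexes
of chains and forms. All maps and operations of Section~\ref{sec:main} preserve
these subcomplexes, and the proofs are unchanged.

\medskip\noindent
\textit{The bar--cobar resolution.} The proof of Lemma~\ref{lem:lift} uses only
property~(a) of $\CC$. This also holds for the bar construction of $\Calc$,
weighted by the number of vertices, whose cobar construction is the resolution
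used in~\cite{DTT}. Its weight one part is the suspended augmentation ideal of
$\Calc$. To define $\nu_1$ there, lift this ideal linearly and equivariantly to
the free operad on the five generators, fixing the generators, and use the
corresponding composites of our operations. So Theorem~\ref{thm:coherent} holds
for that resolution as well.

\subsection{An example}

We illustrate the signs with $A=\kk[x,y]$ and its minimal model
$B=\kk\langle x,y,z\rangle$, where $|z|=1$ and $\partial z=xy-yx$. The
brace~\eqref{eq:brace} vanishes on $x$ and $y$, and
\[ \{f,g;\partial\}(z)=(-1)^{|g|}\bigl(f(x)g(y)-f(y)g(x)\bigr). \]
Let $\xi_x,\xi_y,\xi_z$ be the derivations that send the indicated generator to
$1$ and the other two to $0$. They are cycles, and so are the forms $dz$ and
$x\,dy-z$. Theorem~\ref{thm:formulas} gives
\begin{gather*}
 \{\xi_x,\xi_y;\partial\}=\xi_z=-\{\xi_y,\xi_x;\partial\},\\
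 i_{\xi_x}(-dz)=dy,\qquad i_{\xi_y}(-dz)=-dx,\qquad\delta(x\,dy-z)=-dz .
\end{gather*}
These are the familiar identities of the Cartan calculus of the plane, with
$\xi_z$ representing $\xi_x\wedge\xi_y$, with $-dz$ representing $dx\wedge dy$,
and with $x\,dy-z$ representing $x\,dy$.

\begin{thebibliography}{99}\small

\bibitem{BG} B.~Briggs and V.~G\'elinas, \emph{The $A_\infty$-centre of the
Yoneda algebra and the characteristic action of Hochschild cohomology on the
derived category}, arXiv:1702.00721.

\bibitem{CRY} J.~Chen, X.~Ruan and J.~Yang, \emph{A computation of the
Tamarkin--Tsygan calculus}, arXiv:2509.12984.

\bibitem{DTT} V.~Dolgushev, D.~Tamarkin and B.~Tsygan, \emph{Formality of the
homotopy calculus algebra of Hochschild (co)chains}, arXiv:0807.5117.

\bibitem{FMT} Y.~F\'elix, L.~Menichi and J.-C.~Thomas, \emph{Gerstenhaber duality
in Hochschild cohomology}, J.~Pure Appl. Algebra \textbf{199} (2005), 43--59. We
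follow the numbering of arXiv:math/0211229.

\bibitem{GTV} I.~G\'alvez-Carrillo, A.~Tonks and B.~Vallette, \emph{Homotopy
Batalin--Vilkovisky algebras}, J.~Noncommut. Geom. \textbf{6} (2012), 539--602.

\bibitem{GDT} I.~M.~Gelfand, Yu.~L.~Daletskii and B.~L.~Tsygan, \emph{On a variant
of noncommutative differential geometry}, Soviet Math. Dokl. \textbf{40} (1990),
422--426.

\bibitem{Gers} M.~Gerstenhaber, \emph{The cohomology structure of an associative
ring}, Ann. of Math. \textbf{78} (1963), 267--288.

\bibitem{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and
iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem{Hers} E.~Herscovich, \emph{Hochschild (co)homology and Koszul duality},
arXiv:1405.2247.

\bibitem{Kad} T.~V.~Kadeishvili, \emph{On the homology theory of fibre spaces},
Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.

\bibitem{Kel} B.~Keller, \emph{A remark on Hochschild cohomology and Koszul
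duality}, arXiv:1911.00965.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Notes on $A_\infty$-algebras,
$A_\infty$-categories and non-commutative geometry.~I}, arXiv:math/0606241.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren
Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{Mac} S.~Mac~Lane, \emph{Homology}, Grundlehren Math. Wiss.
\textbf{114}, Springer, 1963.

\bibitem{Pet} D.~Petersen, \emph{A closer look at Kadeishvili's theorem},
arXiv:1905.10877.

\bibitem{Sta} J.~Stasheff, \emph{The intrinsic bracket on the deformation complex
of an associative algebra}, J.~Pure Appl. Algebra \textbf{89} (1993), 231--235.

\bibitem{Tam} P.~Tamaroff, \emph{The Tamarkin--Tsygan calculus of an associative
algebra \`a la Stasheff}, arXiv:1907.08888.

\bibitem{Tsy} B.~Tsygan, \emph{Noncommutative calculus and operads},
arXiv:1210.5249.

\bibitem{VP} M.~Vigu\'e-Poirrier, \emph{Homologie de Hochschild et homologie
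cyclique des alg\`ebres diff\'erentielles gradu\'ees}, Ast\'erisque \textbf{191}
(1990), 255--267.

\end{thebibliography}
\end{document}
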